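# Linear Contracts and Agreement about Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when linear contracts are first-best optimal for parties who distrust their model of output. For any two uncertainty-averse parties, on any state space, a linear contract is optimal for every output and outside option if and only if their ambiguity indices have a common minimizer on every segment of models. Risk neutrality, translation invariance, proportional indices and smoothness are not needed. The condition remains necessary without uncertainty aversion. When it fails, the largest loss from linear contracting equals the largest excess penalty that the parties incur by having to select one model jointly. We also determine when the condition reduces to a common ranking of models, and when it forces proportionality.

## 1 Introduction

Suppose that a principal and an agent must divide an uncertain output, and that neither trusts any one probability model of it. When can they do no better than a fixed payment plus a share? For observable actions, Mudekereza (2026, Theorem 1) gives a sufficient condition: both parties are risk neutral, both have variational preferences, and their ambiguity indices are proportional. We remove all three assumptions and obtain a necessary and sufficient condition. For uncertainty-averse parties, linear contracts are always first-best optimal exactly when the parties *agree*: among the mixtures of any two models, there is one that both find most plausible (Theorem 1).

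The reason is as follows. An unrestricted contract lets the parties trade on every difference between their worst-case models, so nature must in effect use one model against both. A linear contract lets them trade only on differences in expected output, so nature can use two. The restriction is harmless when any two models can be replaced by one of their mixtures at no extra penalty. The same reasoning gives the exact worst-case loss from linear contracts, for any number of parties (Theorem 2).

Agreement is much weaker than proportionality. It holds between a multiplier agent and a principal with an entropy constraint, between a suitably risk-averse expected-utility agent and a robust principal, and between parties whose concerns change as they become richer. In these examples, the parties rank models alike. A common ranking is also necessary when one party has multiplier preferences with an atomless reference model. With finitely many states, its necessity depends on whether the implausible models form a connected set (Theorem 3).

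### 1.1 Related work

The closest result is Theorem 1 of Mudekereza (2026). Its counterpart for risk measures is the proportional sharing theorem of Barrieu and El Karoui (2005) for dilations of a single convex risk measure. Proposition 3 of Mudekereza (2026) is a converse for smooth, strictly convex indices and a slope fixed in advance. We allow the slope to depend on the contracting problem. Jouini, Schachermayer and Touzi (2008) show that other pairs of monetary utilities lead to option-like contracts.

Under expected utility, linear sharing is characterized by affine risk tolerances with a common slope (Wilson, 1968; Amershi and Stoeckenius, 1983). Hara, Mukerji, Riedel and Tallon (2022) study how smooth ambiguity alters these rules, and Jensen and Nielsen (2016) study how suboptimal linear rules can be. A parallel literature concerns fund separation (Cass and Stiglitz, 1970). Within it, Lewbel and Perraudin (1995) treat general preferences and relate separation to the rank of a demand system. Our gradient test (Proposition 1) is a condition of that kind. Theorems 1 and 2 also cover kinked preferences, infinite penalties and infinite state spaces, and they quantify the failure of linearity.

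Our tools are standard. We use the benefit function of Luenberger (1992) and the penalty function of Föllmer and Schied (2002), applied to each indifference level in the spirit of Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio (2011). The link between efficiency and common supporting beliefs is developed by Rigotti, Shannon and Strzalecki (2008). The view of a divergence as a rule for selecting a model from a set follows Csiszár (1991).

— *Outline.* Section 2 describes the environment. Section 3 characterizes linear contracting and computes its cost. Section 4 studies the structure of agreement, and Section 5 concludes. Proofs are in Appendix A.

## 2 Setup

Let $\Omega$ be a measurable space and $X$ the space of bounded measurable functions on it, with the supremum norm. A *model* is a finitely additive probability. The set $\Delta$ of models carries the weak* topology, in which it is compact. When $\Omega$ is finite, $\Delta$ is the usual simplex and $\Delta^\circ$ denotes its relative interior.

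The action is observable and fixed, and its cost is absorbed into the agent's preference. Party $i\in\{A,P\}$ evaluates payoffs by a function $V_i:X\to[-\infty,\infty)$. We assume throughout that $V_i$ is monotone and upper semicontinuous, and that $V_i(t)\to-\infty$ as the sure payoff $t\to-\infty$. The value $-\infty$ accommodates restrictions such as limited liability. The party is *uncertainty averse* if $V_i$ is quasiconcave. A level $u\in\mathbb R$ is *attainable* if $V_i(x)\ge u$ for some $x$.

An *index* is a convex, lower semicontinuous function $\Delta\to(-\infty,\infty]$. It is *grounded* if its minimum is zero. Each attainable level defines an index
$$
\Gamma_i^u(p):=-\inf\{\mathbb E_p[x]:V_i(x)\ge u\}.
$$
Consider a risk-neutral variational preference (Maccheroni, Marinacci and Rustichini, 2006),
$$
V_i(x)=\min_{p\in\Delta}\{\mathbb E_p[x]+F(p)\},\tag{1}
$$
where $F$ is a grounded index. The Fenchel–Moreau theorem gives $\Gamma_i^u=F-u$. Thus $\Gamma_i^u$ extends the usual ambiguity index, and lower values indicate more plausible models.

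**Definition 1.** Two indices *agree* if they have a common minimizer on every segment $[p,p']\subseteq\Delta$.

An index that is identically infinite on a set is minimized at every point of that set.

**Lemma 1.** *For indices $F$ and $G$, the following are equivalent.*

*(a) $F$ and $G$ agree.*

*(b) For all $p,p'\in\Delta$, some $r\in[p,p']$ satisfies $F(r)+G(r)\le F(p)+G(p')$.*

*(c) $F$ and $G$ have a common minimizer on every nonempty closed convex set of models.*

Part (c) has a statistical reading. If both parties estimate a model by minimizing their own index subject to the same moment restrictions, they can always report the same estimate.

## 3 First Best

For an output $y\in X$ and an attainable outside option $U_0$, the first-best problem is
$$
(\mathsf{FB}_{y,U_0})\qquad \max_{w\in X}V_P(y-w)\quad\text{subject to}\quad V_A(w)\ge U_0 .
$$
A contract is *linear* if $w=\alpha+sy$ with $\alpha\in\mathbb R$ and $s\in[0,1]$.

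**Theorem 1.** *If both parties are uncertainty averse, the following are equivalent.*

*(i) Every first-best problem has a linear solution.*

*(ii) Every first-best problem has a solution $\alpha+sy$ with $\alpha,s\in\mathbb R$.*

*(iii) The indices $\Gamma_A^u$ and $\Gamma_P^v$ agree for all attainable levels $u$ and $v$.*

*Without uncertainty aversion, (i) still implies (iii). If $\Omega$ is finite, it is enough to require (i) for injective outputs.*

For finite $\Omega$ and injective $y$, every contract is a function of output, as in Mudekereza (2026). His indices $\Gamma/\lambda_A$ and $\Gamma/\lambda_P$ clearly agree. For any two variational parties, (iii) is a condition on a single pair of indices.

### 3.1 The sharing rule and examples

**Corollary 1.** *Let both parties be uncertainty averse. Suppose that there is an index $D$ such that $\Gamma_i^u=\varphi_i^u\circ D$ for every $i$ and attainable $u$, where $\varphi_i^u$ is nondecreasing and $\varphi_i^u(\infty)=\infty$. Then every first-best problem has a linear solution.*

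*Suppose further that $(\mathsf{FB}_{y,U_0})$ has finite value $v$, and let $p^*$ minimize $\mathbb E_p[y]+\Gamma_A^{U_0}(p)+\Gamma_P^v(p)$. If $\varphi_A^{U_0}$ and $\varphi_P^v$ have finite derivatives $\rho_A$ and $\rho_P$ at $D(p^*)$, not both zero, then an optimal slope is*
$$
s=\frac{\rho_A}{\rho_A+\rho_P}.
$$

Taking $\rho_i=1/\lambda_i$ gives Mudekereza's slope $\lambda_P/(\lambda_A+\lambda_P)$. In general, constant tolerances are replaced by marginal tolerances at the model $p^*$. We give four examples.

*Concerns that vary with wealth.* Let $D$ be grounded, and let $\lambda_i(\cdot)$ be positive, continuous and nondecreasing. Define $V_i(x)$ as the unique solution $v$ of
$$
v=\min_p\{\mathbb E_p[x]+D(p)/\lambda_i(v)\}.
$$
This preference is generally not translation invariant. Its indices are $D/\lambda_i(v)-v$. The slope $\lambda_P(v)/(\lambda_A(U_0)+\lambda_P(v))$ is therefore optimal, where $v$ is the first-best value.

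*A risk-averse agent.* Let $\Omega$ be finite, $q\in\Delta^\circ$ and $\varrho\in(0,1)$. Let the principal be variational, with index proportional to
$$
D_\varrho(p)=\frac{1-\sum_\omega p_\omega^{1-\varrho}q_\omega^{\varrho}}{\varrho(1-\varrho)}.
$$
Let the agent trust $q$ and have constant relative risk aversion $1/\varrho$, with utility $-\infty$ unless wages are positive. By Hölder's inequality, his index at certainty equivalent $k>0$ is
$$
-k\,[1-\varrho(1-\varrho)D_\varrho(p)]^{1/(1-\varrho)}.
$$
This increases with $D_\varrho$, so a linear contract is optimal. The same holds between two such expected-utility parties, which is a case of Wilson's theorem. Linear risk sharing and linear misspecification sharing thus follow from one condition.

*An entropy constraint.* Following Hansen and Sargent (2001), let the agent have index $D_{\rm KL}(\cdot\|q)/\lambda_A$, and let the principal take the worst case over $\{D_{\rm KL}(\cdot\|q)\le\eta\}$. Corollary 1 gives a linear solution. Write $p_\theta\propto q e^{-\theta y}$, and suppose that $D_{\rm KL}(p_\theta\|q)=\eta$ for some $\theta>0$. The slope $\min\{1,\theta/\lambda_A\}$ is then optimal, because it makes $p_{\min\{\theta,\lambda_A\}}$ a worst case for both parties. When this slope is below one, doubling the scale of output halves it.

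*Maxmin parties.* Let the parties have closed convex sets of priors $C_A$ and $C_P$ (Gilboa and Schmeidler, 1989). They agree if and only if every segment meeting both sets meets their intersection. Since segments are connected, Theorem 1 shows that linear contracts are always optimal if and only if $C_A\cup C_P$ is convex. The two sets need not be nested.

### 3.2 The cost of linear contracts

Consider now $N\ge2$ parties with attainable levels $u_1,\dots,u_N$. Write $\Gamma_i:=\Gamma_i^{u_i}$ and $\Gamma:=\sum_i\Gamma_i$. Let $W(y)$ be the supremum of the sure amounts $t$ such that $y-t$ can be divided so as to give each party $i$ at least $u_i$. Define $W^L(y)$ in the same way, but allow only payoffs $\alpha_i+s_iy$ with $s_i\ge0$ and $\sum_i s_i=1$.

The difference $W(y)-W^L(y)$ is the monetary cost of linearity. For two variational parties, it is what the principal loses by using the best linear contract.

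**Theorem 2.** *If all parties are uncertainty averse, then*
$$
\sup_{y\in X}\big\{W(y)-W^L(y)\big\}=\sup_K\Big\{\min_K\Gamma-\sum_{i=1}^N\min_K\Gamma_i\Big\}.\tag{2}
$$
*Here $K$ ranges over the closed convex sets of models on which each $\Gamma_i$ has a finite minimum. It suffices to consider convex hulls of $N$ models.*

*If the left side is restricted to outputs $0\le y\le R$, the identity holds with $\Gamma$ replaced by*
$$
\Gamma_R(m):=\min_{r\in\Delta}\{\Gamma(r)+R\,d(r,m)\},\qquad d(r,m):=\sup_E|r(E)-m(E)|.
$$

The right side of (2) compares the total penalty when the parties select one model from $K$ together with the total penalty when each selects separately. Approximate agreement is therefore equivalent to approximate optimality of linear contracts, with the same error. For two maxmin parties with intersecting sets of priors, the largest loss over $0\le y\le R$ is $R$ times the supremum of the $d$-distances from $C_A\cap C_P$ to segments joining $C_A$ and $C_P$.

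### 3.3 The role of uncertainty aversion

Without uncertainty aversion, no condition on the indices can characterize linearity.

**Observation 1.** *Let $\Omega=\{1,2,3\}$, let $q$ be uniform, and let both parties use*
$$
V(x)=\mathbb E_q[x]-\tfrac14\min\{|x_1-x_2|,|x_2-x_3|\}.
$$
*Their indices equal those of risk-neutral expected-utility maximizers with belief $q$. Yet for $y=(0,1,2)$, no contract $\alpha+sy$ is optimal.*

## 4 The Structure of Agreement

### 4.1 A local test and proportionality

With finitely many states and finite penalties, agreement can be checked pointwise. Gradients are taken within the affine hull of $\Delta$.

**Proposition 1.** *Let $\Omega$ be finite, and let the indices $F$ and $G$ be finite on $\Delta^\circ$. They agree if and only if, wherever both are differentiable in $\Delta^\circ$, one gradient is a nonnegative multiple of the other.*

Proportionality returns if the slope must be the same for all outputs, or if the indices are additive across states.

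**Proposition 2.** *Let the agent and principal have preferences (1), with grounded indices $F$ and $G$.*

*(a) A given slope $s\in(0,1)$ is optimal for every output if and only if $F/s=G/(1-s)$.*

*(b) Let $4\le|\Omega|<\infty$, $F(p)=\sum_\omega f_\omega(p_\omega)$ and $G(p)=\sum_\omega g_\omega(p_\omega)$, with all $f_\omega,g_\omega$ strictly convex and differentiable on $(0,1)$. Then every first-best problem has a linear solution if and only if $F$ and $G$ are proportional. This equivalence fails for $|\Omega|=3$.*

Part (a) is Proposition 3 of Mudekereza (2026) without its regularity assumptions. Part (b) shows that his hypothesis cannot be weakened among smooth $\phi$-divergences on four or more states. It is related to Csiszár's (1991) result that an additive criterion is determined up to scale by the selections it makes.

### 4.2 Common rankings

Two indices *rank models alike* if there are no $p,p'$ with $G(p)<G(p')$ and $F(p)>F(p')$. Such indices agree, since Lemma 1(b) holds with $r=p$ or $r=p'$. The next result addresses the converse.

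**Theorem 3.** *(a) Let $\Omega$ be finite. Let $G$ be an index that is finite on $\Delta^\circ$ and has a unique minimizer $q$, with $q\in\Delta^\circ$. Every index that agrees with $G$ ranks models like $G$ if and only if*
$$
U_c:=\{p\in\Delta^\circ:G(p)>c\}
$$
*is connected or empty for every $c>G(q)$.*

*(b) Let $q$ be an atomless, countably additive probability. An index agrees with $D_{\rm KL}(\cdot\|q)$ if and only if it ranks models like $D_{\rm KL}(\cdot\|q)$.*

Together with Theorem 1, part (b) identifies all uncertainty-averse agents with whom a multiplier principal with an atomless reference model can always contract linearly. They are those whose indices never reverse the entropy ranking.

The condition in (a) holds when $|\Omega|\ge3$ and $G$ is infinite on the boundary of $\Delta$, as for $D_{\rm KL}(q\|\cdot)$. It fails for $D_{\rm KL}(\cdot\|q)$ with three equally likely states. At $c=\log(3/2)$, the set $U_c$ is covered by the three disjoint open sets $\{p_\omega>1/2\}$ and meets each of them. The parties can then rank extreme distortions in different directions differently and still contract linearly.

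## 5 Conclusion

For uncertainty-averse parties, linear contracts are first-best optimal exactly when the parties can always select the same model. The excess penalty from selecting jointly is the worst-case cost of linearity. These results concern observable actions. With hidden actions, the linear contract remains optimal for implementing a given action whenever it is incentive compatible. We do not characterize the case in which incentives distort it.

## A Appendix: Proofs

### A.1 Monetary values and duality

We use the following case of Sion's (1958) minimax theorem. Let $K$ be compact and convex, and let $C$ be convex. If $f:K\times C\to\mathbb R$ is separately continuous, convex on $K$ and concave on $C$, then $\min_K\sup_C f=\sup_C\min_K f$.

Call $b:X\to\mathbb R$ *monetary* if it is monotone and $b(x+t)=b(x)+t$ for constants $t$. Such a function is 1-Lipschitz. Put $b^*(p):=\sup_x\{b(x)-\mathbb E_p[x]\}$.

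If a linear functional $\ell$ satisfies $b\le\ell+c$ for some constant $c$, then $\ell=\mathbb E_p$ for some $p\in\Delta$. Indeed, testing on constants gives $\ell(1)=1$, and testing on large multiples of $x\ge0$ gives $\ell(x)\ge0$. A continuous concave function has a supergradient at every point. Hence every concave monetary function satisfies
$$
b(x)=\min_{p\in\Delta}\{\mathbb E_p[x]+b^*(p)\}.\tag{3}
$$

For an attainable level $u_i$, define $b_i(x):=\max\{t:V_i(x-t)\ge u_i\}$. By our standing assumptions, this maximum exists, $b_i$ is monetary, and $V_i(x)\ge u_i$ if and only if $b_i(x)\ge0$. The substitution $z=x-t$ gives $b_i^*=\Gamma_i$. Under uncertainty aversion, $b_i$ is concave. With or without uncertainty aversion,
$$
W(y)=\sup_{\sum x_i=y}\sum_i b_i(x_i),\qquad W^L(y)=\max_{s_i\ge0,\ \sum s_i=1}\sum_i b_i(s_iy).
$$
The function $W^L$ is monetary, and $W$ is either monetary or identically $+\infty$.

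**Lemma 2.** *Under uncertainty aversion,*
$$
W(y)=\min_{p}\{\mathbb E_p[y]+\Gamma(p)\},\qquad
W^L(y)=\min_{p_1,\dots,p_N}\Big\{\max_i\mathbb E_{p_i}[y]+\sum_i\Gamma_i(p_i)\Big\}.
$$

*Proof.* In both formulas, "$\le$" follows from $b_i(x)\le\mathbb E_p[x]+\Gamma_i(p)$. This proves the first formula if $W\equiv\infty$. Otherwise $W$ is concave and monetary with $W^*=\sum_i b_i^*=\Gamma$, and (3) applies.

For the second formula, let $T_i:=\{(p,t):\Gamma_i(p)\le t\le\min\Gamma_i+2\|y\|\}$, a compact convex set. By (3), $b_i(s_iy)=\min_{T_i}\{s_i\mathbb E_p[y]+t\}$ for $s_i\in[0,1]$. The minimax theorem gives
$$
W^L(y)=\min_{T_1\times\dots\times T_N}\Big\{\max_i\mathbb E_{p_i}[y]+\sum_i t_i\Big\},
$$
which proves "$\ge$". ∎

The next lemma does not use uncertainty aversion.

**Lemma 3.** *Statement (i) of Theorem 1 holds if and only if $W=W^L$ for every pair of attainable levels. Under (ii), for every such pair and all $x,z\in X$, some $s\in\mathbb R$ satisfies*
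$$
b_A(s(x+z))+b_P((1-s)(x+z))\ge b_A(x)+b_P(z).\tag{4}
$$
*Under (i), one can take $s\in[0,1]$.*

*Proof.* Fix levels $u,v$. Put $y=x+z$ and $t=b_A(x)+b_P(z)$. In $(\mathsf{FB}_{y-t,u})$, the contract $x-b_A(x)$ is feasible and gives the principal at least $v$. A solution of the form $\alpha+sy$ therefore satisfies
$$
\alpha+b_A(sy)\ge0,\qquad -t-\alpha+b_P((1-s)y)\ge0.
$$
Adding gives (4). In particular, (i) implies $W=W^L$.

Conversely, suppose that $W=W^L$ at all levels, and fix $y$ and $U_0$. If every feasible contract gives the principal $-\infty$, a large constant wage is a solution. Otherwise, let $w$ be any feasible contract with $v=V_P(y-w)$ finite. At levels $(U_0,v)$ we have $W^L(y)=W(y)\ge0$. The feasible linear contracts giving the principal at least $v$ thus form the nonempty compact set
$$
\{(\alpha,s):s\in[0,1],\ -b_A(sy)\le\alpha\le b_P((1-s)y)\}.
$$
By upper semicontinuity, a best feasible linear contract exists. It is at least as good as every such $w$. ∎

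### A.2 Proofs for Sections 2 and 3

*Proof of Lemma 1.* A common minimizer on $[p,p']$ satisfies (b), and (c) implies (a). Assume (b), and let $p$ and $p'$ minimize $F$ and $G$, respectively, on a closed convex set. If either minimum is infinite, (c) is immediate. Otherwise the point $r$ in (b) must minimize both. ∎

*Proof of Theorem 1.* Clearly (i) implies (ii). In each step below, we fix the levels and suppress them from the notation.

*Step 1: (iii) implies (i).* Let $p,p'$ attain the minimum for $W^L(y)$ in Lemma 2, and take $r\in[p,p']$ from Lemma 1(b). Then
$$
W(y)\le\mathbb E_r[y]+\Gamma(r)\le\max\{\mathbb E_p[y],\mathbb E_{p'}[y]\}+\Gamma_A(p)+\Gamma_P(p')=W^L(y).
$$
Hence $W=W^L$, and Lemma 3 applies.

*Step 2: (ii) implies (iii).* Let $K$ be the nonempty intersection of a line with $\Delta$. It suffices to find a common minimizer $r$ on $K$. Indeed, on any subsegment, the point closest to $r$ is then a common minimizer, by convexity.

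Let $p$ and $p'$ minimize $\Gamma_A$ and $\Gamma_P$ on $K$. We may assume that $c:=\Gamma_A(p)+\Gamma_P(p')$ is finite. On the subspace $L=\{y:\mathbb E_p[y]=\mathbb E_{p'}[y]\}$, every real $s$ satisfies
$$
b_A(sy)+b_P((1-s)y)\le\mathbb E_p[y]+c.
$$
By (4), $W\le\mathbb E_p+c$ on $L$. In particular, $W$ is finite, concave and monetary.

Apply the Hahn–Banach theorem to $-\mathbb E_p$ on $L$, with the convex majorant $c-W$. We obtain a linear functional $\ell$ on $X$ that equals $\mathbb E_p$ on $L$ and satisfies $W\le\ell+c$. Thus $\ell=\mathbb E_r$ for some $r\in\Delta$. Since $r-p$ vanishes on the kernel of $p'-p$, it is a multiple of $p'-p$, and so $r\in K$. Finally, $\Gamma(r)=W^*(r)\le c$, so $r$ minimizes both indices on $K$.

*Step 3: (i) implies (iii) without uncertainty aversion.* Fix $p,p'$ with $c:=\Gamma_A(p)+\Gamma_P(p')$ finite. We replicate both parties. Define
$$
\widehat W(y):=\sup\Big\{\frac1n\sum_{k=1}^n[b_A(x_k)+b_P(z_k)]:\ n\ge1,\ \frac1n\sum_{k=1}^n(x_k+z_k)=y\Big\}.
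$$
We claim that
$$
\widehat W(y)\le\max\{\mathbb E_p[y],\mathbb E_{p'}[y]\}+c.\tag{5}
$$

Fix an allocation in the definition and $\varepsilon>0$, and put $\ell=\mathbb E_p-\mathbb E_{p'}$. Whenever $\ell(x_j)>\varepsilon$ and $\ell(z_k)<-\varepsilon$, replace $(x_j,z_k)$ by $(s(x_j+z_k),(1-s)(x_j+z_k))$, with $s\in[0,1]$ from (4). This preserves feasibility and does not lower the objective. It lowers $\sum_k(|\ell(x_k)|+|\ell(z_k)|)$ by more than $2\varepsilon$, so the procedure stops.

When it stops, either $\ell(x_k)\le\varepsilon$ for all $k$, or $\ell(z_k)\ge-\varepsilon$ for all $k$. The objective is at most $c$ plus
$$
\frac1n\sum_k\big(\mathbb E_p[x_k]+\mathbb E_{p'}[z_k]\big)
=\mathbb E_{p'}[y]+\frac1n\sum_k\ell(x_k)
=\mathbb E_p[y]-\frac1n\sum_k\ell(z_k).
$$
In either case, this is at most $\max\{\mathbb E_p[y],\mathbb E_{p'}[y]\}+\varepsilon$. This proves (5).

The function $\widehat W$ is therefore finite and monetary. It is midpoint concave, because two allocations can be replicated to equal length and then concatenated. Being continuous, it is concave. By (5) and the minimax theorem, some $r\in[p,p']$ satisfies $\widehat W\le\mathbb E_r+c$. Since $b_A(x)+b_P(z)\le\widehat W(x+z)$ for all $x,z$, we get $\Gamma_A(r)+\Gamma_P(r)\le c$. This is Lemma 1(b).

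*Step 4: injective outputs.* Let $\Omega$ be finite, and suppose that (i) holds for injective outputs. The first paragraph of the proof of Lemma 3 gives $W=W^L$ on these outputs. Both functions are then monetary, hence continuous. Injective outputs are dense, so $W=W^L$ everywhere. ∎

*Proof of Corollary 1.* A minimizer of $D$ on a segment minimizes every $\Gamma_i^u$ there, so Theorem 1 applies.

For the slope, use the levels $(U_0,v)$. Then $0\le W(y)=W^L(y)<\infty$, so $D(p^*)$ is finite. Take any $p$ with $D(p)<\infty$, and put $p_t=p^*+t(p-p^*)$. The function $t\mapsto D(p_t)$ is convex and continuous on $[0,1]$, with a right derivative $\delta\in[-\infty,\infty)$ at zero. Optimality of $p^*$ gives
$$
\mathbb E_p[y]-\mathbb E_{p^*}[y]+(\rho_A+\rho_P)\delta\ge0,
$$
so $\delta$ is finite. Multiplying by $s$ shows that the convex function $t\mapsto s\mathbb E_{p_t}[y]+\Gamma_A(p_t)$ has a nonnegative right derivative at zero. Hence $p^*$ attains the minimum in (3) for $b_A(sy)$. Likewise, it attains the minimum for $b_P((1-s)y)$.

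These two values therefore sum to $W(y)\ge0$. The contract $sy-b_A(sy)$ is feasible and gives the principal at least $v$. ∎

*Proof of Theorem 2.* If $\Gamma\equiv\infty$, both sides are infinite. Otherwise $W$ is concave and monetary. Let $C$ be either $X$ or $\{0\le y\le R\}$, and put $H(m):=\sup_{y\in C}\{W(y)-\mathbb E_m[y]\}$. For any $p_1,\dots,p_N$, the minimax theorem gives
$$
\sup_{y\in C}\Big\{W(y)-\max_i\mathbb E_{p_i}[y]\Big\}=\min_{\operatorname{co}\{p_1,\dots,p_N\}}H.
$$
Insert the formula for $W^L$ from Lemma 2 and exchange the two suprema. This yields
$$
\sup_{y\in C}\{W(y)-W^L(y)\}
=\sup_{p_i:\,\Gamma_i(p_i)<\infty}\Big\{\min_{\operatorname{co}\{p_1,\dots,p_N\}}H-\sum_i\Gamma_i(p_i)\Big\}.
$$
The right side equals $\sup_K\{\min_KH-\sum_i\min_K\Gamma_i\}$. For "$\le$", take $K=\operatorname{co}\{p_1,\dots,p_N\}$. For "$\ge$", take $p_i$ to minimize $\Gamma_i$ on $K$.

It remains to identify $H$. If $C=X$, then $H=W^*=\Gamma$. In the bounded case, let $T=\{(r,t):\Gamma(r)\le t\le\min\Gamma+R\}$. This truncation affects neither $W$ on $C$ nor $\Gamma_R$. By the minimax theorem,
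$$
H(m)=\sup_{y\in C}\min_T\{\mathbb E_r[y]-\mathbb E_m[y]+t\}=\min_T\{R\,d(r,m)+t\}=\Gamma_R(m).\qquad∎
$$

*Proof of Observation 1.* The function $V$ is translation invariant, and it is monotone because $1/4<1/3$. It satisfies $V\le\mathbb E_q$, with equality on all multiples of $\mathbf 1_{\{1\}}$ and $\mathbf 1_{\{3\}}$. Hence $V^*(q)=0$ and $V^*(p)=\infty$ for $p\ne q$, exactly as for $\mathbb E_q$.

By translation invariance, an optimal contract maximizes $V(w)+V(y-w)$. This sum equals $1$ at $w=(0,0,1)$. At $w=\alpha+sy$, it equals $1-(|s|+|1-s|)/4\le3/4$. ∎

### A.3 Proofs for Section 4

*Proof of Proposition 1.* If the test fails at $p$, some direction $h$ satisfies $\nabla F(p)\cdot h>0>\nabla G(p)\cdot h$. On a short segment $[p,p+\varepsilon h]$, the point $p$ is the only minimizer of $F$ and does not minimize $G$.

Conversely, suppose that the test holds. Finite convex functions are differentiable almost everywhere. By Fubini's theorem, for almost every pair $p,p'\in\Delta^\circ$, both indices are differentiable at almost every point of $[p,p']$. If their intervals of minimizers on such a segment were disjoint, their derivatives along the segment would have strictly opposite signs between those intervals. This contradicts the test. Thus Lemma 1(b) holds for almost all interior pairs, and by continuity for all interior pairs.

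For arbitrary $p,p'$, fix $o\in\Delta^\circ$ and apply this to $p_t=(1-t)p+to$ and $p'_t=(1-t)p'+to$, obtaining points $r_t$. Convexity gives
$$
\limsup_{t\downarrow0}\,[F(p_t)+G(p'_t)]\le F(p)+G(p').
$$
By lower semicontinuity, a limit point of $r_t$ satisfies Lemma 1(b). ∎

*Proof of Proposition 2.* (a) Put $f(y)=V_A(sy)/s$ and $g(y)=V_P((1-s)y)/(1-s)$. These are variational values with indices $F/s$ and $G/(1-s)$. By Lemma 2, the slope $s$ is optimal at $y$ if and only if
$$
sf(y)+(1-s)g(y)=\min_p\{\mathbb E_p[y]+F(p)+G(p)\}.
$$
This holds if $F/s=G/(1-s)$.

Conversely, the equality forces a minimizer on the right to attain both $f(y)$ and $g(y)$. So $f$ and $g$ have a common supergradient at every point. The Lipschitz functions $t\mapsto f(ty)$ and $t\mapsto g(ty)$ then have equal derivatives almost everywhere, and both vanish at zero. Hence $f=g$, and their indices coincide.

(b) Proportional indices agree, so by Theorem 1 we need only show that agreement implies proportionality. By strict convexity, the set $Z\subset\Delta^\circ$ where either gradient vanishes has at most two points. By Proposition 1, $\nabla F=\sigma\nabla G$ on $\Delta^\circ\setminus Z$ for a continuous function $\sigma>0$. That is, for all states $l,m$,
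$$
f_l'(p_l)-f_m'(p_m)=\sigma(p)\,[g_l'(p_l)-g_m'(p_m)].
$$

Consider a segment in $\Delta^\circ\setminus Z$ along which only $p_j$ and $p_k$ vary, and choose distinct $l,m\notin\{j,k\}$. The left side and the bracket are both constant on the segment. If the bracket is nonzero, $\sigma$ is constant there. If it is zero, an arbitrarily small transfer of mass from $m$ to $l$ makes it nonzero, and continuity gives the same conclusion.

These directions span the tangent space, so $\sigma$ is locally constant. It is constant because $\Delta^\circ\setminus Z$ is connected. Thus $F=\sigma G+c$ on $\Delta^\circ$, and on $\Delta$ by taking limits along segments. Groundedness gives $c=0$.

For three states, take $G(p)=\sum_\omega(p_\omega-1/3)^2$ and $F(p)=\sum_\omega(p_\omega-1/3)^4$. The three deviations sum to zero, so $F=G^2/2$. These indices agree and are not proportional. ∎

Theorem 3 rests on the following lemma, in which $F$ may take infinite values.

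**Lemma 4.** *Let $\Omega$, $G$ and $q$ be as in Theorem 3(a), and let $F$ agree with $G$. Suppose that $G(p)<G(p')$ and that $U_c$ is connected whenever $G(q)<c\le G(p)$. Then $F(p)\le F(p')$.*

*Proof.* Agreement on segments starting at $q$ shows that $q$ minimizes $F$. The closed convex set $B=\{F\le F(p')\}$ therefore contains $[q,p']$. We must show that $p\in B$. Since $B$ is closed and $G\le G(p)$ on $[q,p]$, we may assume that $p\in\Delta^\circ\setminus\{q\}$. Put $c=G(p)$.

*A path in the level set.* Let $j$ be the gauge of $\{G\le c\}-q$. The radial projection $x\mapsto q+(x-q)/j(x-q)$ is locally Lipschitz on $U_c$ and maps it into $\{G=c\}\cap\Delta^\circ$. The open connected set $U_c$ contains a point of $[q,p']$, by lower semicontinuity. It also contains a point just beyond $p$ on the ray from $q$. Join these two points by a polygonal path in $U_c$ and project it. This gives a Lipschitz path $\gamma:[0,1]\to\Delta^\circ$ with $G\circ\gamma\equiv c$, $\gamma(0)\in B$ and $\gamma(1)=p$.

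Suppose that $p\notin B$, and let $t_0$ be the last time at which $\gamma(t)\in B$. Let $z(t)$ be the Euclidean projection of $\gamma(t)$ onto $B$, and let $\nu(t)=\gamma(t)-z(t)$. The path $z$ is Lipschitz and stays in $\Delta^\circ$ on some interval $[t_0,t_1]$ with $t_1>t_0$.

*A supporting half-space.* For $t\in(t_0,t_1]$, we claim that $z(t)$ minimizes $G$ on
$$
H_t=\{x\in\Delta^\circ:\nu(t)\cdot(x-z(t))\ge0\}.
$$
Otherwise, by continuity, some $x\in\Delta^\circ$ has $\nu(t)\cdot(x-z(t))>0$ and $G(x)<G(z(t))$. The segment $[z(t),x]$ meets $B$ only at $z(t)$. So $z(t)$ is the only minimizer of $F$ on this segment and does not minimize $G$, contrary to agreement.

Moving $\gamma(t)$ slightly toward $q$ keeps it in $H_t$ and strictly lowers $G$. The claim thus gives
$$
G(z(t))<c\qquad\text{for }t\in(t_0,t_1].\tag{6}
$$

*The contradiction.* Take $t\in(t_0,t_1)$ at which both $z$ and $G\circ z$ are differentiable. The function $\tau\mapsto\nu(t)\cdot z(\tau)$ is maximized at $\tau=t$, so $\nu(t)\cdot z'(t)=0$. Hence $z(t)+hz'(t)\in H_t$ for small $h$ of either sign. Since $G$ is locally Lipschitz, $G(z(t+h))\ge G(z(t))-o(|h|)$, and so $(G\circ z)'(t)=0$.

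The Lipschitz function $G\circ z$ is therefore constant on $[t_0,t_1]$, with value $G(z(t_0))=c$. This contradicts (6). ∎

*Proof of Theorem 3.* (a) Sufficiency is Lemma 4. For necessity, suppose that $U_c$ is disconnected, and let $U$ be one of its components. On $\Delta^\circ$, define $F=(G-c)\mathbf 1_U$.

Consider a segment in $\Delta^\circ$. If it lies in $U_c$, then $F$ equals $G-c$ throughout or $0$ throughout. Otherwise, $F$ vanishes on the interval where $G\le c$, and equals either $G-c$ or $0$ on each of the at most two remaining pieces. In both cases, $F$ is convex on the segment, and every minimizer of $G$ minimizes $F$. Extend $F$ to $\Delta$ by taking its lower semicontinuous hull. By the last paragraph of the proof of Proposition 1, $F$ and $G$ agree.

Now take $p'\in U_c\setminus U$. Moving from a point of $U$ toward $q$, we find $p\in U$ with $c<G(p)<G(p')$. Then $F(p)>0=F(p')$, so the rankings differ.

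(b) Write $G=D_{\rm KL}(\cdot\|q)$. For finitely additive $p$, this is the supremum of $\sum_{E\in\mathcal P}p(E)\log[p(E)/q(E)]$ over finite measurable partitions $\mathcal P$. These sums increase under refinement. Let $F$ agree with $G$, and let $G(p)<G(p')$. We show that $F(p)\le F(p')$.

Since $G(p)$ is finite, $p$ vanishes on $q$-null sets. If $p'$ does not, then $p$ is the only minimizer of $G$ on $[p,p']$, and we are done. Otherwise, we may ignore $q$-null sets and use partitions whose cells have positive $q$-measure. Put $p_{\mathcal P}=\sum_{E\in\mathcal P}p(E)\,q(\cdot\mid E)$, and define $p'_{\mathcal P}$ likewise. Because $q$ is atomless, all sufficiently fine partitions satisfy
$$
G(p_{\mathcal P})\le G(p)<G(p'_{\mathcal P}),\qquad q(E)<\tfrac12e^{-G(p)}\quad\text{for all }E\in\mathcal P.
$$

The mixtures of the models $q(\cdot\mid E)$ form a finite simplex, on which $G$ is ordinary relative entropy. On the edge associated with cells $E$ and $E'$,
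$$
G\ge-\log\big(q(E)+q(E')\big)>G(p).
$$
We deduce that the sets $U_c$ in this simplex are connected for $0<c\le G(p)$. At any $x\in U_c$, the tangent affine minorant of $G$ exceeds $c$. It therefore exceeds $c$ at some vertex, and on the segment from $x$ to that vertex. The vertices are joined by edges on which $G>c$. So any two points of $U_c$ are joined by a path in $\{G>c\}$. Contracting the path slightly toward $q$ moves it into $U_c$, and its ends can be rejoined to the two points because $U_c$ is open.

Lemma 4 now gives $F(p_{\mathcal P})\le F(p'_{\mathcal P})$. All models in $[p'_{\mathcal P},p']$ give the same mass to each cell. By the equality case of the log-sum inequality, $p'_{\mathcal P}$ is the only minimizer of $G$ on this segment. Hence $F(p'_{\mathcal P})\le F(p')$. Finally, $p_{\mathcal P}\to p$ along the net of partitions, and lower semicontinuity gives $F(p)\le F(p')$. The converse was noted before the theorem. ∎
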